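\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ks}{\mathrm{ks}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\rd}{\mathrm{rd}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Tight Trade-offs between Monomial-size and Bit-complexity in Sums-of-Squares and Polynomial Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many bits a refutation with few monomials can require in Sums-of-Squares (SOS) and in Polynomial Calculus Resolution over the rationals (PCR/$\Q$). For every $\epsilon>0$ there is $c>0$ such that, for large $n$ and $n\le s\le 2^{n^c}$, some 3-CNF of size $n$ has refutations with $s$ monomials in both systems, while each of its refutations with at most $2^{n^c}$ monomials has at least $2^{s^{1-\epsilon}}$ bits. This can be doubly exponential in the size of the formula, and it nearly matches a general upper bound of $2^{O(s\log s)}$. For polynomial-size CNFs in $n$ variables we prove a bound of $2^{s^{\Omega(1)}}$ bits against all refutations with up to $2^{\Omega(n)}$ monomials. In particular, polynomial monomial-size is compatible with bit-complexity $2^{\Omega(n)}$, which is optimal. We obtain the same bound for quadratic constraints with refutations of degree 2, improving the bound $2^{\Omega(\sqrt n)}$ of Hakoniemi.
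\end{abstract}

\section{Introduction}

Polynomial Calculus \cite{CEI} refutes a set of polynomial equations by deriving $1=0$ one line at a time. Its variant with a twin variable for each negated variable is Polynomial Calculus Resolution (PCR) \cite{ABRW}. Sums-of-Squares (SOS) \cite{GV} gives instead a single identity that expresses $-1$ as a sum of squares modulo the equations. The size of a refutation in these systems is usually taken to be its number of monomials. Over the rationals this ignores the cost of writing the coefficients, and our subject is how large that cost can be.

O'Donnell \cite{OD} showed, by repeated squaring, that SOS proofs of degree 2 can require exponentially many bits. Raghavendra and Weitz \cite{RW} found an example in $n$ Boolean variables where this persists up to degree $\Omega(\sqrt n)$. Hakoniemi \cite{H} removed the restriction on degree. His quadratic constraints in $n$ Boolean variables have SOS and PCR/$\Q$ refutations of degree 2, but all their refutations have bit-complexity $2^{\Omega(\sqrt n)}$. He asked whether the two measures can also be separated by CNFs. Since then, conditions that guarantee small coefficients have been developed further \cite{BMV,Mas}. Coefficient lower bounds of other kinds are known for Sherali--Adams with unary coefficients \cite{Goos} and for the binary value principle in Polynomial Calculus with extension variables \cite{Alek}.

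An unsatisfiable CNF in $n$ variables always has a refutation with $2^{O(n)}$ bits. We show that insisting on few monomials can force the bit-complexity far above this. For $n\le s\le2^{n^c}$ we construct an explicit 3-CNF of size $n$ that has refutations with $s$ monomials, and for which every refutation with at most $2^{n^c}$ monomials needs $2^{s^{1-\epsilon}}$ bits (Theorem~\ref{thm:three} and Corollary~\ref{cor:size}). The exponent is essentially the right one, since $s^{O(1)}$ monomials and $2^{O(s\log s)}$ bits always suffice. Likewise, for fixed $d$ the worst-case bit-complexity of degree-$d$ PCR/$\Q$ refutations of 3-CNFs is $2^{n^{d\pm O(1)}}$ (Corollary~\ref{cor:degree}). Trade-offs that exceed the worst-case upper bound are called supercritical. They were studied by Razborov \cite{Raz} and, measured in the size of the formula as here, by de Rezende et al.\ \cite{dR}.

With clauses of logarithmic width, a bound of $2^{s^{\Omega(1)}}$ bits holds against all refutations with up to $2^{\Omega(n)}$ monomials (Theorem~\ref{thm:wide}). This answers the question of \cite{H} with the largest possible separation: a polynomial-size CNF in $n$ variables can have polynomial monomial-size and bit-complexity $2^{\Omega(n)}$. We also prove the bound $2^{\Omega(n)}$ in the original setting of quadratic constraints with refutations of degree 2 (Theorem~\ref{thm:quad}).

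In \cite{RW,H} every number of the sequence $1/2,1/4,1/16,\ldots$ is stored in its own copy of Knapsack, so there are fewer squarings than variables. We store the numbers as the coordinates of a sum of $m$ signed unit vectors in a space of dimension much larger than $m$. A true sum has at most $m$ non-zero coordinates, and so a short formula can say that each coordinate is the square of the previous one. Under a suitable pseudoexpectation, however, all coordinates take prescribed non-zero values, provided that these values are very small.

\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$, and $\one[A]$ for the indicator of a condition $A$. Logarithms are binary, and $(x)_r=x(x-1)\cdots(x-r+1)$. Throughout,
\[\varepsilon_i=2^{-2^{i-1}},\qquad\text{so that }\varepsilon_1=1/2\text{ and }\varepsilon_{i+1}=\varepsilon_i^2.\]

\subsection{Polynomials and clauses}

Our definitions are those of \cite{H}. Each variable $x$ has a twin $\bar x$, and the \textbf{logical axioms} are the polynomials $x^2-x$ and $x+\bar x-1$. Note that $\bar x^2-\bar x=(x^2-x)+(\bar x-x)(x+\bar x-1)$. We identify a constraint $q=0$ with $q$, and a clause with the monomial that equals $1$ exactly when the clause is false. A polynomial defines a function on the Boolean cube by putting $\bar x=1-x$.

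\subsection{Sums-of-Squares proofs}

An \textbf{SOS refutation} of a set $Q$ of constraints is a polynomial identity
\begin{equation}\label{eq:sos}
-1=\sum_jr_j^2+\sum_{q\in Q}t_qq+\sum_i\bigl(u_i(x_i^2-x_i)+v_i(x_i+\bar x_i-1)\bigr).
\end{equation}
Its \textbf{degree} is the largest degree of a summand. Its monomials are those of $r_j,t_q,u_i,v_i$, of the constraints and of the logical axioms. Its \textbf{monomial-size} is their number with multiplicity.

\subsection{Polynomial Calculus Resolution}

A \textbf{PCR/$\Q$ refutation} of $Q$ is a sequence of polynomials, called lines, that ends in $1$. A line is a member of $Q$, a logical axiom, a product $xp$, or a combination $ap+bp'$. Here $p,p'$ are earlier lines, $x$ is a variable or a twin, and $a,b\in\Q$. Degree and monomial-size refer to the lines.

In both systems the \textbf{bit-complexity} is the length of the refutation when all its polynomials and scalars are written out, with rationals as reduced fractions in binary. A \emph{refutation}, without qualification, is a refutation in either system.

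We use completeness in its usual quantitative form. If a polynomial in $v$ variables, of bounded degree in each, vanishes on all assignments that satisfy some clauses in these variables, then case analysis derives it from the clauses in degree $O(v)$ and monomial-size $2^{O(v)}$. We also need the simulation of Berkholz \cite{Ber}, with a count of monomials.

\begin{lemma}\label{lem:sim}
A PCR/$\Q$ refutation of degree $d$ with $L$ lines of at most $w$ monomials each gives a rational SOS refutation of degree at most $2d$ with $O(Lw^2)$ monomials besides those of the constraints and logical axioms.
\end{lemma}

\begin{proof}
We have
\begin{align*}
-(xp)^2&=-p^2+(p-xp)^2-2p^2(x^2-x),\\
-(ap+bp')^2&=-2a^2p^2-2b^2p'^2+(ap-bp')^2.
\end{align*}
Unwinding these identities from the last line writes $-1$ as a non-negative rational combination of one term for each line. The term is $-q^2$ for an axiom $q$, and otherwise it is $(p-xp)^2-2p^2(x^2-x)$ or $(ap-bp')^2$. Finally, a non-negative rational is a sum of four rational squares.
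\end{proof}

\section{Pseudoexpectations}

Let $\Omega$ be a finite product of finite sets. Denote by $V_D=V_D(\Omega)$ the span of the real functions on $\Omega$ that depend on at most $D$ coordinates.

\begin{definition}
A \textbf{pseudoexpectation of level $D$} on $\Omega$ is a linear functional $E\colon V_{2D}\to\R$ with $E(1)=1$ and $E(f^2)\ge0$ for all $f\in V_D$. For $f\in V_D$ put $\|f\|_E=E(f^2)^{1/2}$. We say that $E$ \textbf{satisfies} $f=0$ if $\|f\|_E=0$.
\end{definition}

The map $\|\cdot\|_E$ is a seminorm and $|E(fh)|\le\|f\|_E\|h\|_E$. So if $E$ satisfies $f=0$, then $E(fh)=0$ for $h\in V_D$, and $E$ satisfies $fh=0$ whenever $fh$ and $fh^2$ lie in $V_D$. If $f\in V_D$ takes values in $\{0,1\}$, then $f$ and $1-f$ are their own squares, so $\|f\|_E^2=E(f)\le1$. The tensor product of pseudoexpectations of level $D$ has level $D$, since a tensor product of positive semidefinite forms is positive semidefinite.

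\begin{definition}
A set $Q$ of constraints is \textbf{$(D,\delta)$-consistent} if $Q\subseteq V_D$ and there is a pseudoexpectation $E$ of level $D$ on the Boolean cube with $\|q\|_E\le\delta$ for every $q\in Q$.
\end{definition}

We use the following weak form of Grigoriev's theorem on Knapsack \cite{Gks}: for $0<\varepsilon<1$ and $m\ge3$ there is a pseudoexpectation of level $\lfloor m/3\rfloor$ on $\{0,1\}^{2m}$ that satisfies $\sum_jx_j-m=\varepsilon$. This section gives three further constructions.

\subsection{Sums of signed unit vectors}

Let $W$ be a finite non-empty set of \textbf{addresses}, and let $\Sigma_W\subseteq\Z^W$ consist of $0$ and the signed unit vectors $\pm\e_w$. The coordinates of $y\in\Sigma_W^m$ are its \textbf{slots}. Write $F(y)=y_1+\dots+y_m$, and let $F_w$ be the entry of $F$ at $w$. We first find the functions of low level that vanish where $F=0$.

\begin{lemma}\label{lem:cube}
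Let $X$ be finite with $|X|\ge2r$, and let $\phi$ be a real function on the injective tuples in $X^r$. Suppose that
\begin{enumerate}[label=(\alph*)]
\item the sum of $\phi$ over any one coordinate, with the others fixed, is zero;
\item $\sum_{S\subseteq[r]}(-1)^{|S|}\phi(i^{S,j})=0$ for all injective tuples $i,j$ with no common entry, where $i^{S,j}$ agrees with $j$ on $S$ and with $i$ elsewhere.
\end{enumerate}
Then $\phi=0$.
\end{lemma}

\begin{proof}
Fix $i$ and $S$, and let $i'$ range over the injective tuples that agree with $i$ outside $S$. The entries of $i'$ in $S$ avoid all entries of $i$ exactly when
\[\prod_{l\in S}\Bigl(1-\sum_{l'\in S}\one[i'_{l'}=i_l]\Bigr)\]
equals $1$, and otherwise this product is $0$. Expand it, multiply by $\phi(i')$ and sum over $i'$. By (a), only terms that involve every coordinate in $S$ contribute. So the sum is $(-1)^{|S|}|S|!\,(P_S\phi)(i)$, where $P_S$ averages over the permutations of the coordinates in $S$. Averaging (b) over $j$ now gives
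\[\sum_{S\subseteq[r]}\binom{|X|-r}{|S|}^{-1}P_S\phi=0.\]
Each $P_S$ is an orthogonal projection and $P_\emptyset$ is the identity. Hence $\phi=0$.
\end{proof}

Call $\alpha\in\{0,1\}^{R\times M}$ \textbf{balanced} if each of its rows has $M/2$ ones. Part (ii) of the next lemma is standard; see \cite{FM} for a single row.

\begin{lemma}\label{lem:ideal}
Let $D\ge1$.
\begin{enumerate}[label=(\roman*)]
\item If $m\ge3D$ and $f\in V_D(\Sigma_W^m)$ vanishes wherever $F=0$, then $f\in\sum_wF_wV_{D-1}$.
\item If $M\ge2D$ is even and $f\in V_D(\{0,1\}^{R\times M})$ vanishes on all balanced matrices, then $f\in\sum_r(\sum_i\alpha_{r,i}-M/2)V_{D-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x_{i,w}$ be the entry of $y_i$ at $w$, and let $x'_{i,w}=\one[y_i=-\e_w]$. Together with $1$, these form a basis of the functions of slot $i$. Thus their products over at most $d$ distinct slots form a basis of $V_d$. We use induction on the degree $d$ of $f$ in this basis. If $d=0$, then $f=0$.

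Let $h$ be the part of $f$ of degree $d$, regarded as a formal polynomial. For a basis element $g$ of degree $d-1$, the part of $F_wg$ of degree $d$ is $\sum_ix_{i,w}g$, summed over the slots not in $g$. After subtracting from $f$ a combination of the functions $F_wg$, we may assume that the coefficient vector of $h$ is orthogonal to all these sums. It suffices to show that now $h=0$.

Take $d$ disjoint pairs of slots. For each pair $(i,j)$ choose an address $w$ and one of two switches: between the values $(\e_w,0)$ and $(0,\e_w)$, or between $(-\e_w,\e_w)$ and $(0,0)$. A switch preserves the sum of its pair. We can therefore fix the other $m-2d\ge d$ slots so that $F=0$ at all $2^d$ resulting points. The alternating sum of $f$ over these points is zero, and only basis elements that meet every pair contribute to it. This says that $\partial_1\cdots\partial_dh=0$, where the operator for a pair $(i,j)$ is, according to its switch,
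\[\frac{\partial}{\partial x_{i,w}}-\frac{\partial}{\partial x_{j,w}}\qquad\text{or}\qquad\frac{\partial}{\partial x'_{i,w}}-\frac{\partial}{\partial x_{i,w}}+\frac{\partial}{\partial x_{j,w}}.\]
By multilinearity we may also use their sum $\partial/\partial x'_{i,w}$.

Fix addresses $w_1,\ldots,w_r$ and a basis element $\beta$ made of $d-r$ primed variables. Let $X$ be the set of slots not in $\beta$, and let $\phi(i_1,\ldots,i_r)$ be the coefficient of $\beta\prod_lx_{i_l,w_l}$ in $h$. Orthogonality gives (a) of Lemma~\ref{lem:cube}. For (b), use the first operator on the pairs $(i_l,j_l)$, and use $\partial/\partial x'_{i,w}$ for each factor of $\beta$, pairing its slot with an unused one. Hence $\phi=0$, and so $h=0$.

(ii) Argue in the same way with multilinear monomials, and with switches between $(1,0)$ and $(0,1)$ on disjoint pairs, each inside a row. Since $d\le M/2$, the other entries can be fixed to make the matrix balanced. Consider the coefficients of $h$ with a prescribed degree in each row. They form an element of the tensor product, over the rows, of the spaces defined by (a). This element is annihilated by the tensor product of the difference maps in (b). Each of these maps is injective on its space by Lemma~\ref{lem:cube}, and so is their tensor product. Thus $h=0$.
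\end{proof}

The functional in the next proof is a many-valued version of the one in \cite{Gks}; see also \cite{Pot}. We prove its positivity by perturbing a true distribution. The use of integrality to bound the eigenvalues is as in \cite{RW}. The point of the lemma is that $|W|$ may be far larger than $m$.

\begin{lemma}\label{lem:memory}
Let $m\ge3D\ge3$, $H\ge|\Sigma_W|^m$ and $0<\eta\le1$. Suppose that $|t_w|\le\eta H^{-4H}$ for all $w\in W$. Then there is a pseudoexpectation $E$ of level $D$ on $\Sigma_W^m$ that satisfies $F_w=t_w$ for all $w$, and has $E(\one[y_i\ne0])\le2\eta$ for all $i$.
\end{lemma}

\begin{proof}
A \emph{term} of degree $r$ is a product of indicators $\one[y_i=\sigma]$, $\sigma\ne0$, over $r$ distinct slots. There are at most $H$ terms, and those of degree at most $d$ form a basis of $V_d$. Let $N_\sigma(y)$ count the slots equal to $\sigma$. For a real vector $\nu=(\nu_\sigma)_{\sigma\ne0}$ define a linear functional by
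\[L_\nu(g)=\frac{1}{(m)_r}\prod_{\sigma\ne0}(\nu_\sigma)_{r_\sigma},\]
where $g$ is a term of degree $r$ in which $\sigma$ occurs $r_\sigma$ times. For $r<m$,
\[L_\nu(N_\sigma g)=\Bigl(r_\sigma+(m-r)\frac{\nu_\sigma-r_\sigma}{m-r}\Bigr)L_\nu(g)=\nu_\sigma L_\nu(g).\]
Also $L_{N(y)}$ is the average over all rearrangements of $y$.

Let $Z=\{y:F(y)=0\}$. Let $\mu$ be the distribution that is uniform on $Z$ with probability $\eta$, and is the all-zero point otherwise. Put $\tau_{\e_w}=t_w$ and $\tau_{-\e_w}=0$, and define $E=\Ex_{y\sim\mu}L_{N(y)+\tau}$. Then $E(1)=1$. Since $F_w=N_{\e_w}-N_{-\e_w}$,
\begin{equation}\label{eq:kills}
E((F_w-t_w)f)=0\qquad\text{for all }f\in V_{2D-1}.
\end{equation}
For $t=0$ the functional is $\Ex_\mu$, because $\mu$ is invariant under rearrangement. Every factor in the numerator of $L_{N(y)+\tau}(g)$ has absolute value at most $m+1$. Therefore, for every term $g$,
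\begin{equation}\label{eq:close}
|E(g)-\Ex_\mu g|\le m(m+1)^m\max_w|t_w|\le\eta H^{-3H}.
\end{equation}
This gives the bound on $E(\one[y_i\ne0])$. It remains to prove positivity.

A non-singular integer matrix of order at most $H$, with entries of absolute value at most $H$, has singular values at most $H^2$ whose product is at least $1$. So all of them are at least $H^{-2H}$. We use this twice.

Choose terms $g_1,\ldots,g_h\in V_D$ whose restrictions to $Z$ form a basis of $V_D|_Z$. By Lemma~\ref{lem:ideal}(i) they extend to a basis of $V_D$ by functions $F_wg$, with $g$ a term of degree less than $D$. Written in the basis of terms, this basis is an integer matrix as above. Replacing each $F_wg$ by $(F_w-t_w)g$ changes the matrix by at most $H^{1-4H}$ in operator norm, so we still have a basis. By \eqref{eq:kills}, it now suffices to prove that $E(f^2)\ge0$ for $f$ in the span of $g_1,\ldots,g_h$.

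The integer matrix $(\sum_{y\in Z}g_i(y)g_j(y))_{i,j}$ is positive definite. Hence the eigenvalues of $(\Ex_\mu g_ig_j)_{i,j}$ are at least $\eta H^{-2H-1}$. A product of two terms is a term or zero. By \eqref{eq:close}, the matrix $(E(g_ig_j))_{i,j}$ differs from the last matrix by at most $\eta H^{1-3H}<\eta H^{-2H-1}$ in operator norm. It is therefore positive definite.
\end{proof}

\subsection{Sorting permutations}

To say with clauses that a matrix is balanced, we exhibit permutations that sort its rows. Let $G=(S_M)^R$. For $\pi\in G$ put $\pi_{r,i,j}=\one[\pi_r(i)=j]$, and let $U_D$ be the span of the products of at most $D$ of these functions. We regard $V_D\otimes U_D$ as a space of functions on $\Omega\times G$.

\begin{lemma}\label{lem:sort}
Let $D\ge2$ and let $M\ge8D$ be even. Let $a\colon\Omega\to\{0,1\}^{R\times M}$ be a map whose entries each depend on at most three coordinates. Suppose that $E$ has level $14D$ and satisfies $\sum_ia_{r,i}=M/2$ for all $r$. Then there is a linear functional $E'$ on $V_{2D}\otimes U_{2D}$ that agrees with $E$ on $V_{2D}$, is non-negative on squares of elements of $V_D\otimes U_D$, and vanishes on every function
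\begin{equation}\label{eq:sorting}
\pi_{r,i,j}\cdot\one\bigl[a_{r,i}\ne\one[j\le M/2]\bigr].
\end{equation}
\end{lemma}

\begin{proof}
Say that $\pi$ \emph{sorts} $\alpha$ if $\alpha_{r,i}=\one[\pi_r(i)\le M/2]$ for all $r,i$. For balanced $\alpha$, such $\pi$ form a coset $K\pi_0$ of $K=(S_{M/2}\times S_{M/2})^R$. Write $\Ex_\alpha$ for the average over this coset. For a product of functions $\pi_{r,i,j}$, this average is a constant independent of $\alpha$ times the product of the corresponding indicators $\one[\alpha_{r,i}=\one[j\le M/2]]$. Thus for $g\in U_{2D}$ there is a polynomial $\tilde g$ of degree at most $2D$ with $\tilde g(\alpha)=\Ex_\alpha g$ for all balanced $\alpha$. Define
\[E'(f\otimes g)=E(f\cdot\tilde g(a)).\]
By Lemma~\ref{lem:ideal}(ii), the value is unchanged if $\tilde g$ is replaced by any polynomial of degree at most $4D$ that agrees with it on balanced matrices. In particular $E'$ is well defined and linear. It agrees with $E$ on $V_{2D}$, and it vanishes on \eqref{eq:sorting} by the formula for the average.

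Let $\rho$ be the permutation representation of $G$ on $([R]\times[M])^D$. The entries of $\rho(\pi)$ span $U_D$. The irreducible representations $\lambda$ of $K$ can be taken real and orthogonal. Let $d_\lambda$ be the dimension of $\lambda$, let $m_\lambda$ be its multiplicity in $\rho|_K$, and let $P_\lambda$ be the projection onto its isotypic component. Put $\Lambda=\sum_{m_\lambda>0}\sqrt{d_\lambda/m_\lambda}\,P_\lambda$. This matrix does not depend on $\alpha$.

For $g\in U_D$ choose a matrix $\Gamma_g$ of polynomials of degree at most $2D$ such that, for balanced $\alpha$,
\[\Gamma_g(\alpha)=\Lambda\,\Ex_\alpha[g(\pi)\rho(\pi)]=\Lambda\,\Ex_{h\in K}[g(h\pi_0)\rho(h)]\,\rho(\pi_0).\]
The function $h\mapsto g(h\pi_0)$ is a combination of entries of $\rho|_K$, so its Fourier transform vanishes at every $\lambda$ with $m_\lambda=0$. Since $\rho(\pi_0)$ is orthogonal, Plancherel's formula on $K$ gives
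\[\langle\Gamma_g(\alpha),\Gamma_{g'}(\alpha)\rangle=\Ex_\alpha[gg']\qquad(g,g'\in U_D)\]
for the entrywise inner product. The left side has degree at most $4D$, so we may use it in place of $\widetilde{gg'}$. For $f_l\in V_D$ and $g_l\in U_D$ we obtain
\[E'\Bigl(\bigl(\textstyle\sum_lf_l\otimes g_l\bigr)^2\Bigr)=E\Bigl(\bigl\langle\textstyle\sum_lf_l\Gamma_{g_l}(a),\sum_lf_l\Gamma_{g_l}(a)\bigr\rangle\Bigr)\ge0,\]
because the argument of $E$ is a sum of squares of elements of $V_{7D}$.
\end{proof}

\subsection{Reducing the number of variables}

Razborov \cite{Raz} reduced the number of variables of a formula by substituting overlapping parities. The positivity argument of Grigoriev \cite{Gpar} and Schoenebeck \cite{Sch} shows that any pseudoexpectation survives such a substitution. We need this for every modulus.

\begin{lemma}\label{lem:condense}
Let $4\le\Delta\le N/10^5$ and $M\le2^\Delta N/(1400\Delta)$. There is a matrix $B\in\{0,1\}^{M\times N}$, with at most $\Delta$ ones in each row, that has the following property. For every $q\ge2$ and every pseudoexpectation $E$ of level $N$ on $\Z_q^M$, there is a pseudoexpectation $E'$ of level $D=\lfloor N/4000\rfloor$ on $\Z_q^N$ such that $E'(f\circ B)=E(f)$ for all $f\in V_3(\Z_q^M)$.
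\end{lemma}

\begin{proof}
For each row, sample $\Delta$ columns independently and put ones there. Let $r=N/(256\Delta)$ and $1\le a\le r$. The probability that, among the samples of some $a$ rows, at least $\Delta a/4$ repeat an earlier one is at most
\[\binom Ma2^{\Delta a}\Bigl(\frac{\Delta a}{N}\Bigr)^{\Delta a/4}\le\Bigl(\frac{16e\Delta M}{N}\Bigl(\frac{16\Delta a}{N}\Bigr)^{\Delta/4-1}\Bigr)^a\le\Bigl(\frac{256e\Delta M}{2^\Delta N}\Bigr)^a<2^{-a}.\]
So we can fix $B$ such that, for any $a\le r$ rows, at least $\Delta a/2$ columns have exactly one $1$ in these rows.

Write $|\xi|$ for the number of non-zero entries of $\xi\in\Z_q^M$. If $|\xi|\le r$, then $|B^{\mathsf T}\xi|\ge\Delta|\xi|/2$. Call $\alpha\in\Z_q^N$ \emph{represented} if $|\alpha|\le2D$ and $\alpha=B^{\mathsf T}\xi$ for some $\xi$ with $|\xi|\le r$. Then $|\xi|\le4D/\Delta\le r/3$. Applying the expansion to the difference of two choices shows that $\xi$ is unique. Let $\chi$ denote characters, and extend $E$ to complex functions. Put $E'(\chi_\alpha)=E(\chi_\xi)$ if $\alpha$ is represented by $\xi$, and $E'(\chi_\alpha)=0$ for the other $\alpha$ with $|\alpha|\le2D$. This functional is real on real functions. Since $\chi_\xi\circ B=\chi_{B^{\mathsf T}\xi}$, it has the required values on $V_3\circ B$.

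On vectors with $|\alpha|\le D$, say that $\alpha\sim\alpha'$ if $\alpha-\alpha'$ is represented. The bound $r/3$ makes this an equivalence relation. In each class $C$ fix $\alpha_C$, and write its elements as $\alpha=\alpha_C+B^{\mathsf T}\xi_\alpha$ with $|\xi_\alpha|\le r/3$. Then
\[E'\Bigl(\bigl|\textstyle\sum_\alpha c_\alpha\chi_\alpha\bigr|^2\Bigr)=\sum_CE\Bigl(\bigl|\textstyle\sum_{\alpha\in C}c_\alpha\chi_{\xi_\alpha}\bigr|^2\Bigr)\ge0.\qedhere\]
\end{proof}

\section{The constraints}

We define a 3-CNF $\Phi$, a CNF $\Psi$ with fewer variables, and a set $Q_N$ of quadratic constraints. We then modify all three so that random restrictions apply to them.

\subsection{The 3-CNF}

Let $n\ge2$, $k\ge1$ and $m\ge\max(k,\log n)$, with $m$ larger than a suitable absolute constant. Put
\[T=n^k-1,\quad W=\{0,\ldots,T\},\quad H=(2n^k+1)^m,\quad g=2\lceil\log H\rceil+5.\]
Thus $g=O(m^3)$ and $2^{g-2}\ge4H\log H+1$. An address has $k$ digits in base $n$, the least significant first. Each variable of $\Phi=\Phi_{n,k,m}$ has an \textbf{intended value}. This is a Boolean function on $\Omega\times G$, where $G$ is specified below and
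\[\Omega=\{0,1\}^{g\times2m}\times\Sigma_W^m\times\{0,1,-1\}^m.\]

For a point $(x,y,b)\in\Omega$ write $y_i=\sigma_i\e_{w_i}$, where $\sigma_i\in\{0,1,-1\}$, and $w_i=0$ if $y_i=0$. There are $2m+2$ \textbf{pointers}. For each slot $i$, the pointer $i$ holds the address $w_i$ and the pointer $i^-$ holds $w_i-1\bmod n^k$. The pointers $\bot$ and $\top$ hold $0$ and $T$. We introduce the following variables, listed with their intended values:
\begin{itemize}
\item $x_{i,j}$, the entries of $x$;
\item $\sigma_i^\pm=\one[\sigma_i=\pm1]$ and $b_i^\pm=\one[b_i=\pm1]$;
\item $u_{P,j,d}$, which says that digit $j$ of the pointer $P$ is $d$;
\item $\gamma_{i,j}$ for $0\le j\le k$, which says that the first $j$ digits of $i^-$ are all $n-1$;
\item $\eq_{P,i,j}$ for $0\le j\le k$, which says that $P$ and $i$ agree in their first $j$ digits.
\end{itemize}
We abbreviate
\[\sigma_i=\sigma_i^+-\sigma_i^-,\quad\eq_{P,i}=\eq_{P,i,k},\quad\rd_P=\sum_{i\in[m]}\sigma_i\,\eq_{P,i},\quad\ks_i=\sum_{j\in[2m]}x_{i,j}-m.\]
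So $\rd_P$ reads the entry of $F(y)$ at the address held by $P$. The \textbf{global equations} are
\begin{enumerate}[label=(G\arabic*)]
\item $2\ks_1=1$, and $\ks_i^2=\ks_{i+1}$ for $i<g$;
\item $\rd_\bot=\ks_g$;
\item $(1-\eq_{\top,i})\bigl(\sum_{l\in[m]}\sigma_l\,\eq_{l^-,i}-\rd_i^2\bigr)=0$ for each slot $i$;
\item $\rd_\top=\sum_i(b_i^+-b_i^-)$.
\end{enumerate}
There are $R=g+m+2$ of them. Each says that a sum of $O(m^2)$ monomials of degree at most $5$, with signs $\pm1$ and possibly repeated, is zero. Write each negative monomial $-\mu$ as $(1-\mu)-1$, and pad with zeros and ones. The $r$-th equation then becomes $\sum_{i\in[M]}\mu_{r,i}=M/2$, for a common even $M=\Theta(m^2)$, where $\mu_{r,i}$ is $0$, a monomial, or one minus a monomial.

Let $G=(S_M)^R$. We add variables $a_{r,i}$ with intended value $\mu_{r,i}$, the variables $\pi_{r,i,j}$, and variables for the partial sums $\sum_{j'\le j}\pi_{r,i,j'}$ and $\sum_{i'\le i}\pi_{r,i',j}$. The \textbf{local equations} are the following, for all values of the indices:
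\begin{enumerate}[label=(L\arabic*)]
\item $\gamma_{i,0}=1$, $\eq_{P,i,0}=1$, $u_{\bot,j,d}=\one[d=0]$ and $u_{\top,j,d}=\one[d=n-1]$;
\item $u_{P,j,d}\,(\eq_{P,i,j}-\eq_{P,i,j-1}u_{i,j,d})=0$;
\item $\eq_{P,i}\,(u_{P,j,d}-u_{i,j,d})=0$;
\item $u_{i^-,j,d}\,(\gamma_{i,j}-\one[d=n-1]\gamma_{i,j-1})=0$;
\item $u_{i^-,j,d}=\gamma_{i,j-1}u_{i,j,(d+1)\bmod n}+(1-\gamma_{i,j-1})u_{i,j,d}$;
\item $a_{r,i}=\mu_{r,i}$;
\item in every row and column of each matrix $(\pi_{r,i,j})_{i,j}$, the empty partial sum is $0$, each further partial sum is the previous one plus the next entry, and the last is $1$.
\end{enumerate}
Every local equation has at most six variables and holds identically for the intended values. Encode it by $O(1)$ clauses of width at most $3$, with new variables for the gates of a constant-size circuit that checks it. The intended value of a gate is the value it computes.

The formula $\Phi$ consists of these \textbf{local clauses}, the \textbf{sorting clauses} \eqref{eq:sorting}, which have width $2$, and the \textbf{final clauses} $b_i^+=0$ and $b_i^-=0$. Lastly we give each occurrence of a variable its own copy, and join the copies in a path by clauses stating their equality. These also count as local clauses. Now each variable occurs in at most five clauses. The number of variables and clauses is $O(m^2kn+RM^2)=O(m^7n)$.

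\subsection{The condensed CNF}

Let $N$ be large and $1\le k\le N$. Take $\Phi=\Phi_{N,k,m}$ with $m=C_0N$, for a large constant $C_0$. It has $O(N^8)$ variables. Lemma~\ref{lem:condense} with $\Delta=\lceil8\log N\rceil$ gives a matrix $B$ with a row for each of them. Substitute for the variables of $\Phi$ the entries of $Bz\bmod2$, where $z\in\{0,1\}^N$. A clause becomes a condition on at most $3\Delta$ variables, and we write one clause for each assignment to them that violates the condition. This gives a CNF $\Psi=\Psi_{N,k}$ with $N$ variables and $N^{O(1)}$ clauses.

\subsection{The quadratic constraints}

Let $N$ be large, and take $B$ from Lemma~\ref{lem:condense} with $\Delta=20$ and $M=20N$. Its column sums have average at most $400$. By the inequality of arithmetic and geometric means, the map $\xi\mapsto B^{\mathsf T}\xi\in\Z^N$ takes at most $401^N<2^{9N}$ values on $\{0,1\}^{20N}$. Some fibre therefore has at least $2^{11N}$ points. An affine space of dimension $d$ contains at most $2^d$ Boolean points. So among the differences of points of this fibre there are linearly independent vectors $v_1,\ldots,v_N\in\{0,\pm1\}^{20N}$, and these satisfy $B^{\mathsf T}v_i=0$ over $\Z$.

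Choose $\theta\in\Q^{20N}$ with $\langle v_i,\theta\rangle=\varepsilon_i$ for all $i$. In $400N$ variables $x_{j,l}$ define
\[\ell_i=\sum_{j\in[20N]}v_{i,j}\Bigl(\lfloor\theta_j\rfloor+\sum_{l\in[20]}x_{j,l}\Bigr).\]
The constant term is an integer within $20N$ of $\varepsilon_i$. The set $Q_N$ consists of
\[2\ell_1=1,\qquad\ell_i^2=\ell_{i+1}\quad(i<N),\qquad\ell_N=0.\]

\subsection{Tripling the variables}

Replace each variable $x$ by a triple $x^{(1)},x^{(2)},x^{(3)}$, and put $x^*=x^{(1)}+x^{(2)}+x^{(3)}-1$. On a non-constant triple, $x^*$ is the majority. The set $Q_N^*$ is obtained from $Q_N$ by substituting $x^*$ for $x$.

The CNF $\Psi^*$ has, for each triple, two clauses that forbid its constant values. Moreover, for each clause $C$ of $\Psi$ and each assignment of non-constant triples to the variables of $C$ whose majorities falsify $C$, it has a clause that forbids this assignment. Thus $\Psi^*$ has $3N$ variables and $N^{O(1)}$ clauses of width $O(\log N)$.

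We obtain $\Phi^*$ from $\Phi$ in the same way, with one more step. A clause of the second kind is $C^{(1)}\vee C^{(2)}\vee C^{(3)}$, where $C^{(l)}$ contains the at most three literals with superscript $l$. We compute each $C^{(l)}$ with new variables for at most two OR gates, and replace the clause by the disjunction of the three outputs. So $\Phi^*$ is a 3-CNF with $O(m^7n)$ variables and clauses.

\section{Upper bounds}

We first give refutations with few monomials. We then bound the number of bits that such refutations can ever need.

\begin{lemma}\label{lem:pc}
The formula $\Phi$ has a PCR/$\Q$ refutation of degree $k+O(1)$ with $n^km^{O(1)}$ lines of $m^{O(1)}$ monomials each.
\end{lemma}

\begin{proof}
First identify the copies of each variable and derive the local equations. By (L7), all rows and columns of $(\pi_{r,i,j})_{i,j}$ sum to $1$. The sorting clauses give $\pi_{r,i,j}(a_{r,i}-\one[j\le M/2])=0$. Summing over $i$ and $j$ yields $\sum_ia_{r,i}=M/2$, and by (L6) we have the global equations. All this has constant degree.

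Put $A_{P,w}=\prod_{j\in[k]}u_{P,j,w(j)}$, where $w(j)$ is digit $j$ of $w$. Let $F_w$ denote the polynomial $\sum_i\sigma_iA_{i,w}$. Each of the following has a derivation of degree $k+O(1)$ and monomial-size $m^{O(1)}$:
\begin{enumerate}[label=(\alph*)]
\item $\rd_\bot=F_0$ and $\rd_\top=F_T$;
\item $\eq_{P,i}A_{P,w}=\eq_{P,i}A_{i,w}$, and $\eq_{\top,i}A_{i,w}=0$ for $w<T$;
\item $A_{i^-,w}=A_{i,w+1}$ for $w<T$;
\item $A_{P,w}(\rd_P-t)=0$, from the hypothesis $F_w=t$.
\end{enumerate}
Item (a) follows from (L1) and (L2) by induction on the digit. For (b), exchange one factor at a time by (L3), and use (L1) when $P=\top$.

For (c), let $J_j=\prod_{j'\le j}u_{i^-,j',w(j')}$, and let $c_j$ be the carry out of the first $j$ digits when $1$ is added to $w$, with $c_0=1$. By (L1), (L4) and induction we derive $J_j(\gamma_{i,j}-c_j)=0$. Then (L5) gives $J_j=J_{j-1}u_{i,j,(w+1)(j)}$, and (c) follows by induction on $j$.

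For (d), let
\[K_j=\prod_{j'\le j}u_{P,j',w(j')}\cdot\Bigl(\sum_i\sigma_i\,\eq_{P,i,j}\prod_{j'>j}u_{i,j',w(j')}-t\Bigr).\]
The hypothesis and (L1) give $K_0=0$. The polynomial $K_j-u_{P,j,w(j)}K_{j-1}$ is a sum of multiples of (L2), of degree at most $k+3$. So we derive $K_k=0$, which is (d).

From (G1), (G2) and (a) we derive $F_0=\varepsilon_g$. Suppose that we have $F_w=t$, where $t=\varepsilon_{g+w}$ and $w<T$. Multiply (G3) by $A_{i,w}$. By (b) and (d) we get
\[A_{i,w}\Bigl(\sum_l\sigma_l\,\eq_{l^-,i}-t^2\Bigr)=0.\]
Multiply by $\sigma_i$ and sum over $i$. Using (b), (d) and (c) in turn,
\[t^3=t^2F_w=\sum_{i,l}\sigma_i\sigma_l\,\eq_{l^-,i}A_{i,w}=\sum_l\sigma_lA_{l^-,w}\,\rd_{l^-}=t\sum_l\sigma_lA_{l^-,w}=tF_{w+1}.\]
Division by $t$ gives $F_{w+1}=\varepsilon_{g+w+1}$. After $T$ rounds we have $F_T=\varepsilon_{g+T}\ne0$. But (a), (G4) and the final clauses give $F_T=0$.
\end{proof}

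\begin{lemma}\label{lem:upper}
The following refutations exist, with rational coefficients.
\begin{enumerate}[label=(\roman*)]
\item For $\Phi^*$, a PCR/$\Q$ refutation of degree $d=k+O(1)$ and an SOS refutation of degree $2d$, both of monomial-size $(16n)^km^{O(1)}$.
\item For $\Psi^*$, refutations in both systems of monomial-size $N^{O(k)}$.
\item For $Q_N^*$, refutations in both systems of degree $2$ and monomial-size $N^{O(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In Lemma~\ref{lem:pc} substitute $x^*$ for $x$ and $1-x^*$ for $\bar x$. This does not increase degrees, and it turns a monomial into at most $4^{k+O(1)}$ monomials. Each inference is simulated in $O(1)$ steps. By completeness, each substituted axiom has a derivation of constant size from $\Phi^*$. Lemma~\ref{lem:sim} gives the SOS refutation.

(ii) Substitute for each variable of $\Phi$ the multilinear polynomial, in at most $3\Delta$ variables, that computes the corresponding parity of majorities. A monomial becomes $2^{O(\Delta k)}$ monomials, and an inference takes $2^{O(\Delta)}$ steps. By completeness, each substituted axiom has a derivation from $\Psi^*$ of monomial-size $2^{O(\Delta)}$. Apply Lemma~\ref{lem:sim} again.

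(iii) Put $d_i=\ell_i-\varepsilon_i$ and $q_i=\ell_i^2-\ell_{i+1}$. Then
\[d_{i+1}=(\ell_i+\varepsilon_i)d_i-q_i=2\varepsilon_id_i+d_i^2-q_i.\]
By the first identity PCR/$\Q$ derives $d_1,\ldots,d_N$ in degree $2$, and then the non-zero constant $\ell_N-d_N$. The second identity gives positive rationals $\lambda_i$ with
\[-\varepsilon_N=-\ell_N+\lambda_0(2\ell_1-1)+\sum_{i=1}^{N-1}\lambda_i(d_i^2-q_i).\]
Divide by $\varepsilon_N$, and write the weight of each $d_i^2$ as a sum of four squares. Neither refutation uses logical axioms, so both remain valid after the substitution of $x^*$ for $x$.
\end{proof}

Any unsatisfiable set of $n^{O(1)}$ multilinear or quadratic constraints in $n$ variables, with integer coefficients bounded by $n^{O(1)}$, has refutations of bit-complexity $2^{O(n)}$ in both systems. Indeed, modulo the logical axioms, $1$ is the sum of the indicators $I_\alpha$ of all assignments $\alpha$, and $I_\alpha=I_\alpha q/q(\alpha)$ for a constraint $q$ violated by $\alpha$. If the number of monomials is to stay small, we have the following bounds.

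\begin{proposition}\label{prop:general}
Let $Q$ be a CNF in at most $s$ variables.
\begin{enumerate}[label=(\roman*)]
\item If $Q$ has a PCR/$\Q$ refutation with at most $s$ distinct monomials, then it has one that uses no other monomials and has monomial-size $O(s^3)$ and bit-complexity $2^{O(s\log s)}$.
\item If $Q$ has an SOS refutation of monomial-size at most $s$, then it has one of monomial-size $s^{O(1)}$ and bit-complexity $2^{O(s)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $V$ be the rational span of the monomials of the refutation. We keep a linearly independent list of derived integer polynomials, spanning $U\subseteq V$. Initially it is a maximal independent set of axioms in $V$. Suppose that its coefficients have at most $b$ bits. For a variable or twin $x$, the space $U_x=\{p\in U:xp\in V\}$ is defined by the vanishing of some coefficients. By Cramer's rule it is spanned by integer combinations of the list with scalars of $O(s(b+\log s))$ bits. If $xU_x\not\subseteq U$, derive $xp\notin U$ for one such combination $p$, and append it to the list.

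There are at most $s$ rounds, each of $O(s)$ lines, so all numbers have $s^{O(s)}$ bits. At the end $U$ contains every line of the given refutation, by induction. One more application of Cramer's rule derives $1$.

(ii) Reduce \eqref{eq:sos} modulo $x^2=x$ and $\bar x^2=\bar x$, and regard the at most $s$ coefficients of $r_j,t_q,v_i$ as unknowns. The reduced identity is a solvable system of $O(s^2)$ quadratic equations with integer coefficients bounded by $s^{O(1)}$. Such a system has a real solution of norm at most $2^{2^{O(s)}}$ \cite{BR}. Round this solution to $2^{O(s)}$ binary places, so that the right side becomes $-1+\sum_\mu c_\mu\mu$ with $\sum_\mu|c_\mu|\le1/2$. Add $|c_\mu|\mu^2$ if $c_\mu<0$, and $c_\mu(1-\mu)^2$ if $c_\mu>0$. The result reduces to a rational constant that is at most $-1/2$. Rescale, write the weights as sums of four squares, and restore the multiples of the logical axioms. As all degrees are $O(s)$, this takes $s^{O(1)}$ monomials.
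\end{proof}

\section{Lower bounds for Sums-of-Squares and Polynomial Calculus}

Both lower bounds come from pseudoexpectations that very nearly satisfy the constraints.

\begin{lemma}\label{lem:consistent}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $\Phi_{n,k,m}$ is $(\Omega(m),2^{-2^{n^k}})$-consistent.
\item $\Psi_{N,k}$ is $(\Omega(N),2^{-2^{N^k}})$-consistent.
\item $Q_N$ is $(\Omega(N),2^{-2^{N-1}})$-consistent.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\varepsilon_g\le H^{-4H}$. Put $\eta=H^{4H}\varepsilon_{g+T}\le1$. Let $E$ be the tensor product of the following pseudoexpectations of level $\lfloor m/3\rfloor$. On row $i$ of $x$ take Grigoriev's, with $\ks_i=\varepsilon_i$. On $\Sigma_W^m$ take that of Lemma~\ref{lem:memory}, with parameter $1$ and with $F_w=\varepsilon_{g+w}$ for all $w$. On $\{0,1,-1\}^m$ use Lemma~\ref{lem:memory} with a single address and parameter $\eta$, so that $\sum_ib_i=\varepsilon_{g+T}$.

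Under the intended values, $\rd_\bot=F_0$ and $\rd_\top=F_T$, and the left side of (G3) is
\[\sum_{w<T}\one[w_i=w]\,(F_{w+1}-F_w^2).\]
Hence $E$ satisfies all the global equations. Each $a_{r,i}$ depends on at most three coordinates of $\Omega$. Lemma~\ref{lem:sort} with $D=\lfloor m/42\rfloor$ gives a functional $E'$.

The intended values of all variables lie in $V_\beta\otimes U_\beta$ for an absolute constant $\beta$. Substituting them and applying $E'$ thus defines a pseudoexpectation of level $\lfloor D/\beta\rfloor$ on the assignments of $\Phi$. The local clauses become the zero function, and $E'$ vanishes on the sorting clauses. Its value on a final clause is at most
\[2\eta=2^{1+4H\log H-2^{g+T-1}}\le2^{-2^{g+T-2}}\le\bigl(2^{-2^{T+1}}\bigr)^2.\]
A clause is its own square as a function, and $T+1=n^k$, so (i) follows.

(ii) For large $C_0$ the pseudoexpectation $E$ from (i) has level at least $N$. Apply Lemma~\ref{lem:condense} with $q=2$. Let $C'$ be a clause of $\Psi$ that comes from the clause $C$ of $\Phi$. Then $C\circ B-C'$ is a function of at most $3\Delta$ variables with values in $\{0,1\}$. Hence $E'(C')\le E'(C\circ B)=E(C)$.

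(iii) Let $q\ge2$ be a common denominator of $\theta$. Apply Lemma~\ref{lem:condense} to evaluation at the point $-q\theta\in\Z_q^{20N}$, obtaining $E'$. For $z\in\{0,\ldots,q-1\}^N$ put
\[X_j=\{\theta_j\}+(Bz)_j/q\in[0,21),\]
where braces denote the fractional part and $Bz$ is computed over $\Z$. Substitute $x_{j,l}=\one[X_j\ge l]$. Each of these depends on at most $20$ coordinates of $z$, so $E'$ induces a pseudoexpectation of level $\Omega(N)$ on the assignments of $Q_N$.

We have $\sum_lx_{j,l}=\lfloor X_j\rfloor$. Since $B^{\mathsf T}v_i=0$ and $\langle v_i,\theta\rangle=\varepsilon_i$,
\[\ell_i-\varepsilon_i=-\sum_jv_{i,j}\{X_j\}.\]
Now $\{X_j\}$ is a function of $(Bz)_j\bmod q$ that vanishes at $-q\theta_j$, so $E'(\{X_j\}^2)=0$. Thus $E'$ satisfies $\ell_i=\varepsilon_i$ for all $i$. It therefore satisfies every constraint except the last, and $\|\ell_N\|_{E'}=\varepsilon_N$.
\end{proof}

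We pass from level to the number of monomials by a random restriction, in the usual way for substituted formulas \cite{BS}. Following the value of $E(p^2)$ along a PCR/$\Q$ refutation is an idea from \cite{H}.

\begin{lemma}\label{lem:bits}
There is $\kappa>0$ with the following property. Let $Q$ be one of $\Phi$, $\Psi$ and $Q_N$, and suppose that $Q$ is $(D,\delta)$-consistent. Then every refutation of $Q^*$ with fewer than $2^{\kappa D}$ distinct monomials has bit-complexity at least $\log(1/\delta)$.
\end{lemma}

\begin{proof}
Independently for each variable $x$ of $Q$, assign $x,0,1$ to its triple in a uniformly random order. Give the OR gates of $\Phi^*$ the values they compute. Every polynomial $p$ in the variables of $Q^*$ becomes a function $\hat p$ of the variables of $Q$. Logical axioms become zero, and each constraint of $Q^*$ becomes zero or a constraint of $Q$.

Each variable of $Q^*$ is determined by at most three triples. Each triple affects at most $K$ variables for a constant $K$, since the variables of $\Phi$ have boundedly many occurrences. Each variable, and each twin, becomes identically zero with probability at least $1/27$. Here we use that the inputs of $C^{(l)}$ lie in different triples. If the variables of a monomial involve more than $D$ triples, a greedy choice finds at least $D/(9K)$ of them with pairwise disjoint sets of triples. The monomial then remains non-zero with probability at most $(26/27)^{D/(9K)}=:2^{-\kappa D}$. So we can fix the restriction so that every monomial of the refutation becomes a $\{0,1\}$-valued function of at most $D$ variables. Let $E$ witness the consistency of $Q$.

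Consider an SOS refutation \eqref{eq:sos}. Restricting it and applying $E$ gives
\[1\le\sum_{q}\|\hat t_q\|_E\|\hat q\|_E\le\delta\sum_a|a|\le\delta\prod_a(1+|a|),\]
where $a$ runs over the coefficients of the polynomials $t_q$.

Consider next a PCR/$\Q$ refutation. Every axiom $p$ has $\|\hat p\|_E\le\delta$. For a line $xp$, we have $\hat p^2-(\hat x\hat p)^2=(\hat p-\hat x\hat p)^2$, and both $\hat p$ and $\hat x\hat p$ lie in $V_D$. Hence $\|\hat x\hat p\|_E\le\|\hat p\|_E$. For a linear combination,
\[\|a\hat p+b\hat p'\|_E\le(1+|a|)(1+|b|)\max(\|\hat p\|_E,\|\hat p'\|_E).\]
Induction over the lines gives again $1\le\delta\prod_a(1+|a|)$, where $a$ now runs over the scalars of all inferences.

In both cases it remains to note that a rational $a$ takes at least $\log(1+|a|)$ bits.
\end{proof}

For SOS the proof also shows that the absolute values of the coefficients of the $t_q$ sum to at least $1/\delta$, even when they are real. Lemmas~\ref{lem:upper}(i), \ref{lem:consistent}(i) and \ref{lem:bits} give our first theorem.

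\begin{theorem}\label{thm:three}
There are constants $c,m_0>0$ such that, for all $n\ge2$, $k\ge1$ and $m\ge\max(k,\log n,m_0)$, the 3-CNF $\Phi^*_{n,k,m}$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item It has $O(m^7n)$ variables and clauses.
\item It has a PCR/$\Q$ refutation of degree $d=k+O(1)$ and an SOS refutation of degree $2d$, both of monomial-size $(16n)^km^{O(1)}$.
\item Each of its SOS or PCR/$\Q$ refutations with at most $2^{cm}$ distinct monomials has bit-complexity at least $2^{n^k}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:size}
For every $0<\epsilon<1$ there is $c>0$ such that the following holds for large $N$ and all $s$ with $N\le s\le2^{N^c}$. Some 3-CNF with at most $N$ variables and clauses has SOS and PCR/$\Q$ refutations of monomial-size at most $s$, and each of its refutations with at most $2^{N^c}$ distinct monomials has bit-complexity at least $2^{s^{1-\epsilon}}$.
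\end{corollary}

\begin{proof}
Take $m=\lceil N^{2c}\rceil$, $k=\lceil2\log s/\log N\rceil$ and $n=\lceil s^{(1-\epsilon)/k}\rceil$. Then $k\le m$ and $N^{1/3}\le s^{1/k}\le N^{1/2}$. For large $N$ it follows that $(16n)^k\le s^{1-\epsilon/2}$. If $c$ is small enough, the factor $m^{O(1)}$ is at most $s^{\epsilon/2}$ and the size $O(m^7n)$ is at most $N$. Finally $n^k\ge s^{1-\epsilon}$.
\end{proof}

\begin{corollary}\label{cor:degree}
There is a constant $d_0$ such that the following holds for each fixed $d\ge d_0$ and large $N$. Some 3-CNF with at most $N$ variables and clauses has a PCR/$\Q$ refutation of degree $d$ and an SOS refutation of degree $2d$, and each of its refutations of degree at most $\log N$ has bit-complexity at least $2^{N^{d-d_0}}$.
\end{corollary}

\begin{proof}
Choose $d_0$ so that the PCR/$\Q$ degree in Theorem~\ref{thm:three} is at most $k+d_0-1$. Take $k=d-d_0+1$, $m=\lceil\log^3N\rceil$ and a suitable $n=\Theta(N/m^7)$. Then $n^k\ge N^{k-1}$, and there are only $2^{O(\log^2N)}$ monomials of degree at most $\log N$.
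\end{proof}

By Proposition~\ref{prop:general}, the exponent $1-\epsilon$ in Corollary~\ref{cor:size} cannot be replaced by $1+\epsilon$. The same proposition shows that, for fixed $d$, a CNF refutable in PCR/$\Q$ in degree $d$ has such a refutation with $2^{O(N^d\log N)}$ bits. So for PCR/$\Q$, Corollary~\ref{cor:degree} is optimal up to the value of $d_0$.

The condensed formulas extend the trade-off to the whole exponential range of monomial-sizes.

\begin{theorem}\label{thm:wide}
There are constants $c,C>0$ such that the following holds for large $n$ and all $s$ with $n^C\le s\le2^{cn}$. Some CNF with at most $n$ variables and at most $n^C$ clauses, each of width $O(\log n)$, has SOS and PCR/$\Q$ refutations of monomial-size at most $s$, and each of its refutations with at most $2^{cn}$ distinct monomials has bit-complexity at least $2^{s^c}$.

In particular, there are such CNFs that have refutations of monomial-size $n^{O(1)}$ in both systems, and all of whose refutations have bit-complexity $2^{\Omega(n)}$.
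\end{theorem}

\begin{proof}
Let $N=\lfloor n/3\rfloor$. Choose $C$ so that $\Psi_{N,k}^*$ has at most $N^C$ clauses and the refutations of Lemma~\ref{lem:upper}(ii) have monomial-size at most $N^{Ck}$. Put $k=\lfloor\log s/(C\log N)\rfloor$. Then $1\le k\le N$ and $N^k\ge s^{1/(2C)}$. For small $c$, the first claim follows from Lemmas~\ref{lem:consistent}(ii) and \ref{lem:bits}. For the second take $s=n^{\max(C,1/c)}$. A refutation then has either more than $2^{cn}$ monomials or at least $2^n$ bits.
\end{proof}

\begin{theorem}\label{thm:quad}
For large $n$ there is a set of $O(n)$ quadratic constraints in at most $n$ Boolean variables, with integer coefficients bounded by $O(n^2)$, that has SOS and PCR/$\Q$ refutations of degree $2$ and monomial-size $n^{O(1)}$, and all of whose refutations have bit-complexity $2^{\Omega(n)}$.
\end{theorem}

\begin{proof}
Take $Q_N^*$ with $N=\lfloor n/1200\rfloor$. The refutations are given by Lemma~\ref{lem:upper}(iii). By Lemmas~\ref{lem:consistent}(iii) and \ref{lem:bits}, every refutation has $2^{\Omega(N)}$ distinct monomials or at least $2^{N-1}$ bits.
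\end{proof}

\section{Conclusions and open questions}

If a CNF has a refutation with $s$ monomials, then $2^{O(s\log s)}$ bits suffice for a refutation with $s^{O(1)}$ monomials, and $2^{s^{1-\epsilon}}$ bits can be necessary even when the formula is exponentially smaller than $s$. Without a limit on monomials, Theorems~\ref{thm:wide} and \ref{thm:quad} meet the general bound $2^{O(n)}$ up to the constant in the exponent.

We have not proved the bound $2^{\Omega(n)}$ for clauses of constant width. Is there a 3-CNF with $O(n)$ clauses that has polynomial monomial-size and requires $2^{\Omega(n)}$ bits? The formulas of Theorem~\ref{thm:three} are explicit, but Theorems~\ref{thm:wide} and \ref{thm:quad} rely on counting arguments, and explicit versions would be of interest. Finally, we do not know whether the SOS degree $2d$ in Corollary~\ref{cor:degree} can be lowered to $d$.

\end{document}
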